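# Cold dynamical systems near equilibrium without self-similarity.

Claude

*Autonomous unpublished manuscript*

## Abstract

*Aims.* Alard (2022) argued that a self-gravitating system released from rest must become self-similar near equilibrium, whatever its initial density. We examine this statement for one-dimensional gravity.

*Methods.* We construct exact solutions of the Vlasov–Poisson equations by minimizing the action between passages through the center and maximizing it over the times of passage.

*Results.* The statement does not hold in general. For every bounded mass profile with small logarithmic slope, some solution starts at rest and remains near an equilibrium with that profile, in mean square, at every scale and for all time. The profile need not have any similarity index. These solutions consist of countably many sheets. Smooth densities can behave in the same way over any finite range of scales and times. We also find the exact central equilibrium produced by any bounded, compactly supported cold density around a central sheet. It need not be self-similar.

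## 1. Introduction

Cold dark matter starts with almost no velocity dispersion, and simulations of its collapse produce nearly scale-free cusps. Similarity solutions describe the collapse of power-law initial conditions (see Fillmore & Goldreich 1984, Bertschinger 1985). For other initial conditions the evidence is numerical or perturbative (see Binney 2004, Schulz et al. 2013, Alard 2013, Colombi 2015, Halle et al. 2019). In one dimension it points to a density slope near −1/2, unless the initial cusp is steeper. Statistical theories of the final state have also been proposed (see Nastac et al. 2026). Among rigorous results, Chaturvedi & Luk (2024) prove phase mixing of small regular data around a point mass, over a long but finite time.

Alard (2022) proposed that coldness and equilibrium together imply self-similarity, with an index that is chosen at the center and then spreads outwards. Must a cold system that stays near equilibrium really become self-similar? If not, which profiles can it keep? We show that a whole functional family of profiles can be kept forever. The construction adapts the dual Nehari method, developed for a single forced oscillator (see Ortega & Verzini 2004, Soave & Verzini 2014). It also uses the idea that extremal orbits of a nearly integrable system remain near the unperturbed tori (see Bernstein & Katok 1987). What is new is the treatment of infinitely many self-gravitating bodies starting at rest, with estimates that are uniform in scale and in time.

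## 2. Equilibrium and phase mixing for a cold system

### 2.1. The equations and the cold symmetry.

We set $2\pi G=1$. A *solution* is a finite mass distribution $dm$ on trajectories with Lipschitz velocity, such that for almost every $t$

$$\ddot x=-\int \operatorname{sgn}(x-x')\,dm',\qquad \operatorname{sgn}0=0. \tag{1}$$

The distribution $f(t)$ of $(x,\dot x)$ is then a weak solution of the Vlasov–Poisson equations. We call it *cold* if every particle starts at rest, which is the condition used by Alard (2022). All our solutions are symmetric under $x\to-x$. We write $r=|x|$, and $M(q,t)$ for the mass in $r\le q$.

A re-scaling of velocities turns $f$ into the solution $\lambda f(x,v/\lambda,\lambda t)$, whose mass is $\lambda^2$ times larger. If the first system relaxes to $F(E)$, the second relaxes to $\tilde F$, with $\tilde F(\lambda^2E)=\lambda F(E)$. This relates two different systems and holds for any $F$. The similarity relation of Alard (2022) results from identifying $\tilde F$ with $F$, which the symmetry does not justify.

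We will need the fact that limits of solutions are solutions (compare Zheng & Majda 1994). If the masses and the initial supports are bounded, so are the accelerations. A subsequence can therefore be labelled so that almost every trajectory converges in $C^1$ on bounded intervals. The signs in Eq. (1) have an antisymmetric weak limit, equal to $\operatorname{sgn}(x-x')$ where $x\ne x'$. Two trajectories have equal accelerations at almost every time when they coincide. The internal force within a coinciding group is thus the same for all its members, and by antisymmetry it is zero. Hence Eq. (1) holds in the limit.

The same argument applies to smoothed sign functions. It gives a symmetric solution for every symmetric cold datum of bounded support, in which any central sheet stays at the origin.

### 2.2. Equilibria with a steep cusp.

Let $g(q)$ be the mass on orbits of amplitude at most $q$. We call $g$ a *steep profile* if it is positive, bounded and $C^1$ on $(0,\infty)$, and if for some positive function $\mu$

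$$0\le\frac{d\ln g}{d\ln q}\le\mu(q)\le\mu_0,\qquad \left|\ln\frac{\mu(q')}{\mu(q)}\right|\le\frac18\left|\ln\frac{q'}q\right|. \tag{2}$$

Here $\mu_0$ is a small absolute constant. A cusp $\rho\propto|x|^{p-1}$ corresponds to $g\propto q^p$. The mass $g(0^+)$ of the central sheet may be zero.

In a uniform field $g(q)$, an orbit of amplitude $q$ passes through the center with speed $V$ at time intervals $P$, where

$$V(q)=\sqrt{2qg(q)},\qquad P(q)=\sqrt{8q/g(q)}. \tag{3}$$

From now on $C$ and $O(\cdot)$ involve absolute constants only. Eq. (2) gives

$$\int_q^\infty\frac{V(q)}{V(q')}\,dg(q')+\int_0^q\frac{q'}q\,dg(q')\le C\mu(q)g(q). \tag{4}$$

Indeed, with $s=|\ln(q'/q)|$, both integrands are at most $\mu(q)g(q)e^{-s/4}ds$.

Every steep profile belongs to an exact equilibrium. To see this, take a nondecreasing field $\phi'$ with $g\le\phi'\le2g$. Let $\Pi(r,q')$ be the fraction of time that the orbit of amplitude $q'>r$ spends in $|x|<r$. These orbits generate the nondecreasing field

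$$g(r)+\int_r^\infty\Pi(r,q')\,dg(q').$$

The speed decreases outwards, so $\Pi\le r/q'\le V(r)/V(q')$. By Eq. (4) the new field lies in the same class. This class is convex and compact in $L^1_{\rm loc}$, and the map is continuous by dominated convergence. The Schauder–Tychonoff theorem gives a self-consistent equilibrium $f_*$. It consists of the central sheet and a density $F(v^2/2+\phi)$, and it satisfies

$$g(r)\le\phi'(r)\le\big(1+C\mu(r)\big)g(r). \tag{5}$$

### 2.3. The main result.

To compare $f(t)$ with $f_*$ at scale $q$, take any function $\psi$ with Lipschitz constant 1 and support in the annulus $\frac12\le|x|+v^2\le2$. Define

$$\psi_q(x,v)=\psi\!\left(\frac xq,\frac v{V(q)}\right),\qquad D(q,t)=\frac1{\mu(q)g(q)}\int\psi_q\;d\big(f(t)-f_*\big). \tag{6}$$

When the slope of $g$ is comparable to $\mu$, the mass in the annulus is of order $\mu g$. Thus $D$ is the relative error of the coarse-grained phase-space density.

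**Theorem 1.** *For every steep profile there is a cold solution, defined for all $t\ge0$, with the same total and central masses as $f_*$ and with the following property. For every $q>0$, every $\psi$ and every bounded interval $I\subset[0,\infty)$,*

$$\left|\frac1{|I|}\int_I\frac{M(q,t)}{g(q)}\,dt-1\right|\le C\mu(q)\qquad\text{if }|I|\ge P(q), \tag{7}$$

$$\frac1{|I|}\int_I D(q,t)^2\,dt\le C\mu(q)^{1/3}\qquad\text{if }|I|\ge\mu(q)^{-1/3}P(q). \tag{8}$$

In particular $|D|\le\mu^{1/9}$ outside a fraction $C\mu^{1/9}$ of any such interval, however late it is. This uniformity is the difficult point. Orbital energies can change by a fraction of order $\mu$ in each orbit, so a direct perturbative estimate is lost after $1/\mu$ orbits. Moreover, the inner particles complete arbitrarily many orbits in any positive time.

### 2.4. Mixing with arbitrary phases.

We first show that control of the periods is enough to bring a system near equilibrium. Fix $q$. In units of $q$ and $V$, the orbit of amplitude $\alpha q$ in the uniform field $g(q)$ has $(r,\dot r)$ equal to

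$$z(\alpha,\theta)=\big(4\alpha u(1-u),\ \sqrt\alpha\,(1-2u)\big),\qquad u=\theta\bmod1. \tag{9}$$

By symmetry we may assume that $\psi(-x,-v)=\psi(x,v)$. Then $\Psi(\alpha,\theta)=\psi(z(\alpha,\theta))$ is Lipschitz and periodic in $\theta$. We call its mean $\bar\Psi(\alpha)$.

**Lemma.** *Let particles be labelled by $\alpha\in[1/4,4]$, with mass $\nu(\alpha)d\alpha$ and $\nu\le\nu_0$. Suppose that each has a Lipschitz phase $\theta(\alpha,t)$ such that, for some $\delta\le1$ and almost every $t$,*

$$(r/q,\dot r/V)=z(\alpha,\theta)+O(\delta),\qquad P\dot\theta=\alpha^{-1/2}+O(\delta). \tag{10}$$

*Then for $|I|\ge\delta^{-2/3}P$,*

$$\frac1{|I|}\int_I\left|\int\big[\psi_q(r,\dot r)-\bar\Psi(\alpha)\big]\nu\,d\alpha\right|^2dt\le C\nu_0^2\,\delta^{2/3}. \tag{11}$$

*Proof.* By subdividing $I$ we may assume that $|I|\le2\delta^{-2/3}P$. Count time from the start of $I$. Replacing $\psi_q$ by $\Psi\big(\alpha,\theta(\alpha,0)+t/(P\sqrt\alpha)\big)$ makes an error $O(\delta^{1/3})$.

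The Fourier coefficients of $\Psi$ in $\theta$ are $O(1/|n|)$. Apply Plancherel's theorem in the variable $\alpha^{-1/2}$. Whatever the initial phases, the harmonic $n\ne0$ contributes a function of $t$ whose $L^2(\mathbb R)$ norm is at most $C\nu_0P^{1/2}|n|^{-3/2}$. These norms are summable. The left side of Eq. (11) is therefore at most $C\nu_0^2(P/|I|+\delta^{2/3})$. ∎

The equilibrium gives nearly the same average. For $r<q'$, the mean of $\phi'$ on $[r,q']$ lies between its mean on $[0,q']$ and $\phi'(q')$. By Eqs. (4) and (5) it equals $g(q')[1+O(\mu(q'))]$. For $q'/q\in[1/4,4]$, the speed at each point of the orbit thus agrees with that of Eq. (9) up to a factor $1+O(\mu(q))$. The orbits are nested, so the other ones miss the annulus. Hence

$$\int\psi_q\,df_*=\int_{q/4}^{4q}\big[\bar\Psi(q'/q)+O(\mu(q))\big]\,dg(q'). \tag{12}$$

## 3. Cold solutions as saddle points of the action

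### 3.1. Systems of weakly coupled sheets.

Consider a central sheet of mass $m_c\ge0$, and pairs of sheets at $\pm x_j$, where $j$ runs over a subset of $\mathbb Z$. Pair $j$ has mass $m_j>0$, and the total mass $m_{\rm tot}$ is finite. We prescribe increasing amplitudes $q_j>0$ and set

$$g_j=m_c+\sum_{k<j}m_k+\frac{m_j}2,\qquad V_j=\sqrt{2g_jq_j},\qquad P_j=\frac{2V_j}{g_j}=\frac{4q_j}{V_j}. \tag{13}$$

We assume that $P_j$ is nondecreasing, and that there are numbers $\epsilon_j>0$ with

$$\frac1{g_j}\left(\sum_{k>j}m_k\frac{V_j}{V_k}+\sum_{k<j}m_k\frac{q_k}{q_j}\right)\le\epsilon_j\le\bar\epsilon, \tag{14}$$

$$\ln\frac{q_k}{q_j}\ge10(\delta_j+\delta_k)\quad(j<k),\qquad\delta_j=A\sqrt{\epsilon_j}. \tag{15}$$

The absolute constant $A\ge1$ will be chosen large, and then $\bar\epsilon$ small, so that all $\delta_j\le1/100$. Until Sec. 3.6, $C$ does not depend on $A$.

A path $r_j\ge0$ has zeros $0<t_1<t_2<\dots$, which divide it into arcs. We extend it evenly to $t<0$, and put $t_0=-t_1$ and $\ell_i=t_{i+1}-t_i$. The path is *admissible* if on each arc

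$$\left|\frac{\ell_i}{P_j}-1\right|\le\delta_j,\qquad r_j(t)=g_j\ell_i^2\,y_i\!\left(\frac{t-t_i}{\ell_i}\right), \tag{16}$$

where the *shapes* $y_i$ have Lipschitz derivatives and satisfy

$$y_i(0)=y_i(1)=0,\qquad\int_0^1|y_i''+1|\,du\le25\epsilon_j,\qquad|y_i''|\le\frac{m_{\rm tot}}{g_j}. \tag{17}$$

We also require $y_0(u)=y_0(1-u)$, so that the path starts at rest.

**Proposition.** *Under these assumptions there is a cold solution in which every $r_j=|x_j|$ is admissible on $[0,\infty)$.*

The proof occupies Secs. 3.2 to 3.5.

### 3.2. Properties of admissible paths.

Let $y_*=u(1-u)/2$. The derivative of $y_i-y_*$ vanishes somewhere, so $|y_i'-y_*'|\le25\epsilon_j$. It follows that

$$q_je^{-3\delta_j}\le r_j+\frac{\dot r_j^2}{2g_j}\le q_je^{3\delta_j}, \tag{18}$$

$$r_j(t)\ge\tfrac13V_j\min_i|t-t_i|. \tag{19}$$

An interval $I$ of length at most $2P_k$ meets at most four arcs of $r_k$. By Eq. (19),

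$$\big|\{t\in I:\ r_k\le R\}\big|\le24R/V_k. \tag{20}$$

Define

$$\beta_j=\sum_{k>j}m_k\mathbf 1_{r_k\le2q_j}+\sum_{k<j}m_k\mathbf 1_{r_j\le2q_k}.$$

Eqs. (14) and (20) give

$$\int_I\beta_j\,dt\le12\epsilon_jg_jP_j\qquad\text{if }|I|\le2P_j. \tag{21}$$

We next describe the crossings of two paths $j<k$. Put $a_j=q_je^{3\delta_j}$ and $d=\min(1,\ln(q_k/q_j))$. Eq. (15) implies $q_ke^{-3\delta_k}-a_j\ge q_kd/3$. Since $g_k\ge g_j$, Eq. (18) gives $\dot r_k^2-\dot r_j^2\ge V_k^2d/3$ whenever $r_j=r_k$. Thus at a crossing

$$|\dot r_k|-|\dot r_j|\ge\tfrac19V_kd\ge\tfrac19V_k\max\big(\sqrt{\epsilon_j},\sqrt{\epsilon_k}\big). \tag{22}$$

Eq. (18) also shows that $\dot r_k\neq0$ where $r_k\le a_j$. On each arc of $r_k$, the set where $r_k\le a_j$ therefore consists of two end intervals, on which $r_k$ is monotone. By Eq. (22), all zeros of $r_k-r_j$ in one such interval have derivatives of the same strict sign. Each end interval thus contains exactly one crossing, possibly a common zero of the two paths.

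### 3.3. The minimum over the shapes.

We now take finitely many sheets and a large time $T$. We consider admissible paths on $[0,T]$ that vanish at $T$. The number $n_j$ of zeros of $r_j$ in $(0,T]$ is left free. Such paths exist, for instance with equal parabolic arcs.

Inside an arc, Eq. (1) reads

$$\ddot r_j=-g_j-b_j,\qquad b_j=\sum_{k>j}m_k\mathbf 1_{r_k<r_j}-\sum_{k<j}m_k\mathbf 1_{r_k>r_j}. \tag{23}$$

Note that $|b_j|\le\beta_j$ and $0\le g_j+b_j\le m_{\rm tot}$. Eq. (23) is the Euler–Lagrange equation of the action

$$S=\sum_jm_j\left[\int_0^T\!\Big(\frac{\dot r_j^2}2-g_jr_j\Big)dt+g_j^2P_j^2\Big(\frac T8-\frac{(n_j-\frac12)P_j}{12}\Big)\right]-Q,$$

$$Q=\sum_{j<k}m_jm_k\int_0^T(r_j-r_k)_+\,dt. \tag{24}$$

The term in $n_j$ puts a price on each passage through the center, and so selects the period $P_j$. Inserting Eq. (16), we find

$$S=\sum_jm_jg_j^2\sum_i{}'\left[\frac{\ell_i^3}2\int_0^1(y_i'-y_*')^2du-P_j^3\,U\!\Big(\frac{\ell_i}{P_j}\Big)\right]-Q, \tag{25}$$

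where $U(\sigma)=(\sigma-1)^2(\sigma+2)/24$. The prime gives weight $1/2$ to the arc $i=0$.

Fix all the zeros. The shapes allowed by Eq. (17) form a convex set, compact in $C^1$. We claim that $S$ is strictly convex on this set.

Let $\xi$ be the difference of two configurations, and consider $r+s\xi$ for $0\le s\le1$. A crossing at a common zero does not move with $s$. The other crossings are transversal by Eq. (22), so they move differentiably. Therefore

$$\frac{d^2S}{ds^2}=\sum_jm_j\int_0^T\dot\xi_j^2\,dt-\sum_{j<k}m_jm_k\sum_{\rm crossings}\frac{(\xi_j-\xi_k)^2}{|\dot r_j-\dot r_k|}. \tag{26}$$

We use $(\xi_j-\xi_k)^2\le2\xi_j^2+2\xi_k^2$ and estimate the two parts separately.

An arc of the inner path $j$ contains at most eight crossings with $k$. At each of them $\xi_j^2\le2P_j\int_{\rm arc}\dot\xi_j^2$. By Eqs. (14) and (22), these terms are bounded by $m_j\int\dot\xi_j^2$ times

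$$C\sum_{k>j}\frac{m_kP_j}{V_k\sqrt{\epsilon_j}}\le C\sqrt{\epsilon_j}.$$

An arc of the outer path $k$ contains two crossings with $j$. By Eq. (19), each occurs within a time $6q_j/V_k$ of a zero of $r_k$, so $\xi_k^2\le(6q_j/V_k)\int_{\rm arc}\dot\xi_k^2$ there. These terms are bounded by $m_k\int\dot\xi_k^2$ times

$$C\sum_{j<k}\frac{m_jq_j}{V_k^2\sqrt{\epsilon_k}}\le C\sqrt{\epsilon_k}.$$

For small $\bar\epsilon$ the first term in Eq. (26) dominates, whatever the number of sheets. This proves the claim.

The minimizer also satisfies the equations of motion. Given a set of shapes, compute $b_j$ and extend it evenly to $t<0$. Define new shapes by

$$\tilde y_i''(u)=-1-\frac{b_j(t_i+\ell_iu)}{g_j},\qquad\tilde y_i(0)=\tilde y_i(1)=0.$$

By Eq. (21), $\int|\tilde y_i''+1|\le24\epsilon_j/(1-\delta_j)$, and $\tilde y_0$ is symmetric. The new shapes are thus allowed. The map is continuous in $C^1$ because the crossings are finite in number.

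Schauder's theorem gives a fixed point, which solves Eq. (23) on every arc. Since $\dot r_j(0)=0$, the first variation of $S$ vanishes there. By strict convexity, the fixed point is the unique minimizer. We call the minimum value $W$.

### 3.4. The maximum over the times of passage.

The admissible lists of zeros form a finite union of compact sets, on each of which $W$ is continuous. Choose the zeros of all paths, including their numbers, so as to maximize $W$. We fix one path and drop its index $j$.

At fixed shapes, $\partial S/\partial t_i$ is continuous in the zeros and the shapes. For the first part of Eq. (25) this is explicit. For $Q$ the derivative is $m\int b\,(\partial r/\partial t_i)\,dt$, and dominated convergence applies.

At the minimizing shapes, integrate by parts using Eq. (23). On both sides of $t_i$ we have $\partial r/\partial t_i=-\dot r$, and we obtain

$$\frac{\partial S}{\partial t_i}=\frac m2\left[\dot r(t_i^+)^2-\dot r(t_i^-)^2\right],\qquad1\le i<n. \tag{27}$$

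There is no boundary term at $t=0$, because $\dot r(0)=0$.

Suppose that $t_i$ can be increased without violating Eq. (16). Let $y^h$ be the minimizing shapes when it is replaced by $t_i+h$. Then

$$0\ge W(t_i+h)-W(t_i)\ge S(t_i+h,y^h)-S(t_i,y^h).$$

By compactness and uniqueness, $y^h\to y^0$ as $h\to0$. The derivative in Eq. (27) is therefore nonpositive. Likewise, it is nonnegative if $t_i$ can be decreased.

It is always permitted to move $t_i$ so as to shorten the longer of two unequal adjacent arcs. The longer arc thus cannot have the larger speed at $t_i$. The speed at either end of an arc is $g\ell\,[\frac12+O(\epsilon)]$, so

$$|\ell_i-\ell_{i-1}|\le C\epsilon P. \tag{28}$$

We now show that the bound in Eq. (16) is never reached. Put $\sigma_i=\ell_i/P$, and suppose that some $\sigma_i$ equals $1\pm\delta$. Let $K=\lceil1/\delta\rceil$. For large $T$ there is a block of $K$ consecutive complete arcs that contains this arc, or follows it immediately if $i=0$. By Eq. (28), if $A$ is large enough, every arc in the block satisfies

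$$\delta\ge\pm(\sigma-1)\ge\delta-CK\epsilon\ge\tfrac34\delta.$$

Replace the block by $K\pm1$ equal arcs of the same total duration. Their common value $\sigma'$ satisfies

$$|\sigma'-1|=\frac{\big|\sum|\sigma-1|-1\big|}{K\pm1}\le\frac1{4(K-1)}\le\frac\delta3.$$

The new zeros are therefore admissible. The sum of $U$ over the block was at least $K\delta^2/15$, and it is now at most $K\delta^2/60$.

Let $W'$ be the minimum for the new zeros. In its minimizer, restore the old zeros in the block with parabolic shapes, and leave everything else unchanged. The result is a competitor for $W$. We compare its action with $W'$ using Eq. (25):

- The shape terms do not increase.
- The terms in $U$ lower the action by at least $mg^2P^3K\delta^2/20$.
- The interaction terms that involve this path in the block are nonnegative. Before the change their sum was at most $2mq\int_{\rm block}\beta\,dt\le4K\epsilon\,mg^2P^3$, by Eq. (21).

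Consequently

$$W\le W'-mg^2P^3K\left(\frac{\delta^2}{20}-4\epsilon\right). \tag{29}$$

For $A^2>80$ this contradicts the maximality of $W$.

Every interior zero can thus be moved in both directions, and Eq. (27) shows that the speeds match. The function $x_j$, equal to $(-1)^ir_j$ on arc $i$, is then $C^1$. It starts at rest and solves Eq. (1) on $[0,T]$.

### 3.5. Infinitely many sheets and infinite time.

Keep the pairs with $|j|\le N$, add the inner masses to $m_c$, and discard the outer ones. This preserves the $g_j$ and all the assumptions. Solve up to a time $T_N$, with $T_N\to\infty$.

The accelerations are bounded by $m_{\rm tot}$. Along a diagonal subsequence, each $x_j$ converges in $C^1$ on bounded intervals, and its zeros and shapes converge too. The limits are admissible, so any two of them cross only at isolated times. Since the masses are summable, $b_j$ converges almost everywhere. The limit therefore solves Eq. (1), and the Proposition is proved. ∎

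### 3.6. Proof of Theorem 1.

Define $q_j$ and the masses by

$$\int_1^{q_j}\frac{dq}{q\sqrt{\mu(q)}}=\Gamma j,\qquad m_j=g(q_j)-g(q_{j-1}),\qquad m_c=g(0^+). \tag{30}$$

Pairs of zero mass are omitted. If $\Gamma\sqrt{\mu_0}$ is small, the two steps in $\ln q$ adjacent to $q_j$ are within a factor 2 of $\Gamma\sqrt{\mu(q_j)}$, and are less than $1/10$.

We have $g_j=\frac12[g(q_{j-1})+g(q_j)]$. Hence $g_{j+1}/g_j\le(q_{j+1}/q_j)^{5\mu_0}$, and $P_j$ increases. The sums in Eq. (14) are bounded by a constant times the integrals in Eq. (4). We may thus take $\epsilon_j=C_1\mu(q_j)$, with $C_1$ independent of $\Gamma$. Choosing $\Gamma=40A\sqrt{C_1}$ gives Eq. (15). We then fix $\mu_0$ small enough for the Proposition to apply.

The sheets with $q_j\le q/2$ never leave $r\le q$. Hence $M(q,t)\ge g(q/4)\ge(1-C\mu)g(q)$ at all times. The sheets with $q_j\le q$ have total mass at most $g(q)$. By Eq. (20), a sheet with $q_k>q$ spends at most a fraction $6V(q)/V_k$ of the interval $I$ in $r\le q$. Summing over these sheets with Eqs. (2) and (4) proves Eq. (7).

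For Eq. (8), assign the mass $dg(q')$ with $q'\in(q_{j-1},q_j]$ to pair $j$, and put $\alpha=q'/q$. By Eq. (18), labels outside $[1/4,4]$ never enter the support of $\psi_q$. For the other labels,

$$\nu\le C\mu(q)g(q),\qquad q_j=\alpha q\,[1+O(\sqrt\mu)],\qquad g_j=g(q)\,[1+O(\mu)].$$

By Eqs. (16) and (17), the phase $\theta=i+(t-t_i)/\ell_i$ satisfies Eq. (10) with $\delta=\sqrt{\mu(q)}$. Eqs. (11) and (12) then give Eq. (8). ∎

## 4. Absence of convergence towards self-similarity.

### 4.1. Profiles that last forever.

In the first three examples we prescribe a continuous slope $p(q)=d\ln g/d\ln q$, which vanishes for $q\ge2$. The systems have finite mass, size and energy, and no central sheet.

*No similarity index.* Take $\mu$ constant and as small as desired. As $q\to0$, let $p$ alternate between $\mu/2$ and $\mu$, on intervals of $\ln q$ that grow so fast that

$$\liminf_{q\to0}\frac{\ln g}{\ln q}=\frac\mu2,\qquad\limsup_{q\to0}\frac{\ln g}{\ln q}=\mu.$$

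The solution stays near equilibrium with relative r.m.s. error $O(\mu^{1/6})$. Yet by Eq. (7), its orbit-averaged central mass profile is never within a constant factor of any power law. The same holds for every limit of its time averages as $t\to\infty$.

*An exact equilibrium at the center.* Take $\mu(q)=\mu_0/(1+\frac18|\ln q|)$, and $p=\frac13\mu(q)(2+\sin\ln q)$ for $q\le1$. Re-scale as in Eq. (6) along $q_n=e^{-2\pi n}$. The mass per unit amplitude tends to $(2+\sin\ln\alpha)/(3\alpha)$, and the error in Eq. (8) tends to zero. The re-scaled cold solution therefore converges, weakly in phase space and in mean square in time, to

$$F\propto E^{-3/2}(2+\sin\ln E),\qquad E=|x|+v^2. \tag{31}$$

The convergence is uniform over all time intervals of unit length, however late. The limiting potential is linear, but $F$ is not a power law. This contradicts the relation $F(\lambda^2E)\propto F(E)$, claimed for arbitrary $\lambda$ by Alard (2022).

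*The center need not select the index.* Let $p=p_1$ for $q<q_c$ and $p=p_2$ for $2q_c<q<1$, with any $p_1,p_2\in(0,\mu_0]$. Both slopes persist for all time, and the break between them does not travel outwards.

*Shallow cusps.* The Proposition also applies to $q_j=\Lambda^j$ and $m_j=\Lambda^{jp}$ for $j\le0$, with $m_c=0$, any $0<p<1$ and $\Lambda$ large. Indeed $P_j\propto\Lambda^{j(1-p)/2}$, and the left side of Eq. (14) is $O(\Lambda^{-(1-p)/2})$. By Eqs. (18) and (21), the orbit-averaged value of $M(2q_j,t)$ remains comparable to $q_j^p$. Every mean density slope between $-1$ and $0$ can thus persist forever. These sparse systems are not close to equilibrium.

### 4.2. Smooth initial densities.

**Corollary.** *Fix a steep profile, a time $T$ and scales $0<q_-<q_+$. There is a smooth, even, compactly supported density all of whose cold solutions satisfy Eq. (8), with a larger absolute constant, for $q_-\le q\le q_+$ and $I\subset[0,T]$.*

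*Proof.* Take the finite system of Sec. 3.5 with $N$ large. The argument of Sec. 3.6 gives Eq. (8) in the required range.

This is the only solution of Eq. (1) with its initial data. To see this, suppose that another solution agrees with it up to some time. By Eqs. (18) and (22), no two sheets have the same position and velocity at that time. Since the accelerations are bounded, matter from different sheets is strictly ordered for a short time afterwards. The matter of each sheet then feels a uniform external field. Its internal energy, which is nonnegative and initially zero, is conserved. The sheet therefore stays intact, and the agreement continues.

Now replace every sheet, including the central one, by a smooth bump at rest, keeping the symmetry. By Sec. 2.1 and uniqueness, all the resulting solutions converge to the sheet solution as the widths tend to zero. The integrals in Eq. (6) converge uniformly in $\psi$, $q\in[q_-,q_+]$ and $t\le T$. ∎

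### 4.3. The central region for an arbitrary density.

Around a central sheet, no special choice of the initial conditions is needed.

**Theorem 2.** *Let a sheet of unit mass stay at the origin. Surround it with cold matter of even density $\rho_0\le\bar\rho$, supported in $|x|\le1$. Put*

$$f_\infty=\frac{\rho_0(E)}{\sqrt{8E}},\qquad E=|x|+\frac{v^2}2. \tag{32}$$

*There is an absolute constant $c>0$ such that, for every symmetric solution, almost every $t\in(0,c/\bar\rho)$ and every $\psi$,*

$$\Delta(q,t)=\frac1q\int\psi\Big(\frac xq,\frac v{\sqrt{2q}}\Big)\,d\big(f(t)-f_\infty\big)\longrightarrow0\qquad\text{as }q\to0.$$

*Proof.* Put $\tau=2c/\bar\rho$. Away from the origin, $\ddot x=-(1+h)\operatorname{sgn}x$, with $0\le h\le M(r,t)-1$. In particular $|d\sqrt{2E}/dt|\le h$.

Suppose that every particle starting at a distance $q'>a$ has $q'/2\le E\le2q'$ on $[0,\tau]$. This is trivially true for $a=1$. We show that it then holds with $a/2$ in place of $a$.

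Let $a\le R\le2$. The particles with $q'\le8R$ have mass at most $16\bar\rho R$. A particle with $q'>8R$ crosses $[-R,R]$ in a time at most $CR/\sqrt{q'}$. Before each passage, it needs a time at least $\sqrt{q'}/C$ to arrive from a turning point. It therefore spends a total time at most $C\tau R/q'$ in $[-R,R]$. Integrating over $q'$ gives

$$\int_0^\tau\big[M(R,t)-1\big]dt\le C\bar\rho\tau R\ln(4/R). \tag{33}$$

Apply this with $R=2q'$ to a particle with $q'>a/2$. If $c$ is small, then as long as $E\le2q'$ we have

$$\int h\,dt\le\tfrac1{10}\,q'^{\,3/4}. \tag{34}$$

This keeps $E$ strictly between $q'/2$ and $2q'$, and completes the induction. Eq. (34) thus holds on $[0,\tau]$ for all $q'>0$.

Now take $q$ small and set $\alpha=q'/q$. Only labels in $[1/4,4]$ contribute to $\Delta$. By Eq. (34), the speed at each passage is $\sqrt{2q'}\,[1+O(q^{1/4})]$. On each arc the velocity differs from that of free fall by $O(q^{3/4})$. The Lemma therefore applies with $g=1$, $\delta=q^{1/4}$ and $\nu_0=2\bar\rho q$. It gives

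$$\int_0^{\tau/2}\Delta(q,t)^2\,dt\le C\tau\bar\rho^{\,2}q^{1/6}.$$

For almost every $t$, the function $\Delta^2$ is then integrable in $\ln q$ near $q=0$. The mass in the annulus is $O(\bar\rho q)$, so $\Delta$ is uniformly Lipschitz in $\ln q$. Hence $\Delta\to0$. A countable dense family of functions $\psi$ gives the result for all of them. ∎

The center thus reaches equilibrium at once, as Alard (2022) expected, but this equilibrium retains the initial density profile. For instance, if $\rho_0=2+\sin\ln|x|$ near the origin, then $f_\infty$ is not a power law at any scale.

## 5. Conclusion.

Coldness and proximity to equilibrium do not imply self-similarity. In one dimension, every steep mass profile is kept for all time by some system released from rest. That system stays near equilibrium at all scales, and the error can be made to vanish at the center. It may have several similarity indices, or none.

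The infinite-time solutions are special and consist of sheets. At a fixed scale they stay near equilibrium without converging to it. Our results for continuous densities cover finite times, and we have not treated three dimensions. Whether a smooth cold system can converge exactly to a non-self-similar equilibrium as $t\to\infty$ is not settled here. Our results do not conflict with the power laws seen in simulations of typical data, but they show that these power laws need an explanation beyond the cold symmetry.

## Data Availability

This work is analytical and uses no data or simulations.
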